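\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\title{Stochastic Explosion and Non-Uniqueness for the Navier--Stokes Equations\\ with Fractional Dissipation in High Dimensions}
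\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in high dimensions, the explosion transition of the doubly stochastic Yule cascade is also a transition from uniqueness to non-uniqueness for the real, unforced Navier--Stokes equations in $\R^d$ with dissipation $(-\Delta)^\gamma$. Both transitions occur at $\gamma=d/6+O(\sqrt d)$. For $\gamma<(d+2)/6$, small data have exactly one solution in the scaling critical class of Le Jan and Sznitman, with no restriction on the size of the solution. For $d/6+K\sqrt d\le\gamma\le d/4-K$, where $K$ is an absolute constant, the cascade is hyperexplosive and uniqueness in this class fails even for a fluid initially at rest. The solutions that start from rest are continuous in $H^q$ for every $q<(d+2-4\gamma)/2$. This exponent reaches $d/6-O(\sqrt d)$, whereas $H^{(d+2)/6}$ regularity forbids any gain of energy. If moreover $\gamma\ge d/6+K\sqrt{d\ln d}$, every Schwartz datum has a continuum of solutions in the class. The proof uses a Gaussian limit of the branching kernel and a tree of successive bursts, each sustained by the averaged stress of its offspring.
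\end{abstract}

\tableofcontents

\section{Introduction}

The uniqueness theory of the incompressible Navier--Stokes equations with fractional dissipation,
\begin{equation}\label{nse}
u_t+(-\Delta)^\gamma u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(\cdot,0)=u_0,\qquad x\in\R^d,
\end{equation}
is organized around the symmetry $u_\lambda(x,t)=\lambda^{2\gamma-1}u(\lambda x,\lambda^{2\gamma}t)$. One of the simplest classes invariant under this symmetry is given by the pointwise bound
\begin{equation}\label{class}
|\hat u(\xi,t)|\le C\,|\xi|^{-(d+1-2\gamma)},
\end{equation}
that is, $u\in L^\infty_tPM^{d+1-2\gamma}$. We call it the \emph{Le Jan--Sznitman class}. For $d=3$ and $\gamma=1$, Le Jan and Sznitman \cite{LJS} represented small solutions in this class as expected values over a branching cascade. Dascaliuc, Pham, Thomann and Waymire \cite{DPTW} extended the representation to the scaling supercritical range $\frac12<\gamma<\frac{d+2}4$. They proved that a small datum has a global solution, and that this solution is unique among those for which the constant in \eqref{class} is below an explicit value.

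The branching structure in \cite{DPTW} is a doubly stochastic Yule (DSY) cascade, and it changes behavior as $(d,\gamma)$ varies. It is \emph{explosive} if some ray of the tree can be traversed in finite time, and \emph{hyperexplosive} if all rays can be traversed by a common finite time. For scalar equations driven by such cascades, explosion causes non-uniqueness \cite{DTW,DPTW}. In particular, if $L$ is the hyperexplosion time, then $\mathbb P_\xi(L\le t)$ solves the normalized Montgomery--Smith equation with zero initial data. It has been asked since \cite{DMTW} whether explosion has any such meaning for the Navier--Stokes equations themselves. Their nonlinearity has no sign and conserves energy, and \cite{DPTW} cautions against reading explosion as evidence of ill-posedness.

We answer this question in high dimensions, for real-valued solutions. The two transitions occur at the same place, up to a window of width $O(\sqrt d)$.

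\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Range of $\gamma$ & DSY cascade & Small data, solutions in \eqref{class}\\
\hline
$\frac12<\gamma\le \frac d6-8\sqrt d$ & non-explosive & unique\rule[-6pt]{0pt}{19pt}\\
\hline
$\frac d6+K\sqrt d\le\gamma\le\frac d4-K$ & hyperexplosive & not unique, even for $u_0=0$\rule[-6pt]{0pt}{19pt}\\
\hline
\end{tabular}
\end{center}

\noindent Here $K$ is an absolute constant. Uniqueness holds in the larger range $\gamma<(d+2)/6$, by a standard energy argument (Proposition~\ref{unique}). The middle column follows from the criteria of \cite{DPTW} (Proposition~\ref{window}). The main result is the non-uniqueness in the second row (Theorem~\ref{main}). It applies to every axisymmetric datum covered by the existence theorem of \cite{DPTW}, and it has two further consequences.

(i) Under the slightly stronger condition $\gamma\ge d/6+K\sqrt{d\ln d}$, \emph{every} Schwartz datum has a continuum of solutions in the class \eqref{class} (Corollary~\ref{schwartz}).

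(ii) The solutions that start from rest gain energy, yet they lie in $C_tH^q$ for all $q<(d+2-4\gamma)/2$. At the lower end of the range of $\gamma$, this includes every $q<d/6-2K\sqrt d$. A field in $L^3_tH^{(d+2)/6}$ receives no energy from infinite frequency \cite{CCFS}. The Onsager exponent $(d+2)/6$ of the Sobolev scale is therefore sharp for this family of equations, to leading order in $d$.

Earlier non-uniqueness results are of two kinds. Those of the first kind need large data. Following the program of Jia and \v Sver\'ak \cite{JS} and the forced construction of \cite{ABC}, non-unique Leray--Hopf solutions for $d=3$, $\gamma=1$ were obtained with computer assistance in \cite{HWY,CIJP}, and analytically, within $L^\infty_tL^{3,\infty}$, in \cite{HQSZ}. Such solutions satisfy the energy inequality and cannot start from rest. Large data in $BMO^{-1}$ were treated in \cite{CP}.

Results of the second kind allow smooth or zero data, but the solutions lie in much larger spaces than \eqref{class}. Convex integration gives solutions in supercritical spaces \cite{BV,LT,CL}. As far as we know, it has produced energy gain in $C_tH^q$ only for $q<1/2$, both for viscous flows in high dimensions \cite{Tao} and for the Euler equations \cite{BMNV}. Closest to the present work are Cheskidov, Dai and Palasek \cite{CDP}, who work in $BMO^{-1}$, and Fujii \cite{Fu}, who obtains solutions from rest in the critical spaces $\dot B^{d/p-1}_{p,r}$ with $p>d$, or $p=d$ and $r>2$; see also \cite{CH}. In those spaces a flow may occupy many wavelengths at each frequency. The class \eqref{class}, by contrast, is contained in the critical weak Lebesgue space $L^\infty_tL^{d/(2\gamma-1),\infty}$, and the bilinear term of \eqref{nse} is bounded on it with no auxiliary norm.

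The mechanism comes from the cascade. When $d$ is large, both offspring of a wave vector $\xi$ have length close to $\lambda|\xi|$, where $\lambda$ is deterministic and $\lambda>1$ exactly when $\gamma>(d+3)/6$. Above the window, the flow at one frequency is therefore driven almost entirely by a flow at a higher frequency, which evolves much faster. We place a burst of fluid at each vertex of a tree. During the life of a burst its offspring appear one after another, and their time-averaged stress sustains it. Errors grow as they pass toward the root. The operator that transmits them is compact in the limit $d\to\infty$, so they can be cancelled by small changes in the amplitudes of the offspring.

Several ideas are borrowed. Generating a coarse flow from the stress of a finer one underlies convex integration and \cite{CP,CDP}. Concentration in time is used in \cite{CL}, and a single concentrated block that visits many positions in turn is used in \cite{BCK}. The profile in Proposition~\ref{profile} exploits the fact, familiar from Mikado flows \cite{DS}, that a stress which is nearly constant along its own direction exerts little force. The limit of large dimension was studied formally in \cite{FFR}.

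The method needs large $d$ and says nothing about $d=3$. The constant $K$ is obtained by compactness and is not explicit. We do not decide uniqueness for $(d+2)/6\le\gamma<d/6+K\sqrt d$ or for $d/4-K<\gamma<(d+2)/4$.

Section~\ref{S2} recalls the mean flow equation and proves the uniqueness statement. Section~\ref{S3} gives a Gaussian representation of the branching kernel and locates the explosion transition. Section~\ref{S4} reduces axisymmetric flows to a scalar equation and studies its limit as $d\to\infty$. Section~\ref{S5} contains the construction of the solutions.

\section{The Mean Flow Equation and Uniqueness Below $\gamma=(d+2)/6$}\label{S2}

Throughout, $d\ge2$, $\frac12<\gamma<\frac{d+2}4$, and
\[
s=2\gamma-1,\qquad a=d-s,\qquad \eps=d-2s=d+2-4\gamma>0.
\]
We use the normalization of \cite[Sec.~2]{DPTW}. Let $h(\xi)=c_{d,\gamma}|\xi|^{-a}$, with the constant fixed by $h*h=|\xi|^sh$. Then
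\[
H(\eta|\xi)=\frac{h(\eta)h(\xi-\eta)}{|\xi|^sh(\xi)}
\]
is a probability density in $\eta$. We write $\E_\xi$ for the expectation under which $\eta$ has this density, and we put $\zeta=\xi-\eta$. Let $e_\xi=\xi/|\xi|$, let $\pi_\xi$ be the projection onto $\xi^\perp$, and define
\[
f\odot_\xi g=-\tfrac i2\big((e_\xi\cdot g)\pi_\xi f+(e_\xi\cdot f)\pi_\xi g\big),\qquad
\cD F(\xi,t)=\int_0^t|\xi|^{2\gamma}e^{-|\xi|^{2\gamma}(t-t')}F(\xi,t')\,dt'.
\]
Note that $|f\odot_\xi g|\le|f||g|$ and that the kernel of $\cD$ has mass at most $\min\{1,t|\xi|^{2\gamma}\}$. In terms of $\chi=(2\pi)^{-d/2}\hat u/h$, the mild form of \eqref{nse} is the mean flow equation
\begin{equation}\label{mean}
\chi=e^{-t|\xi|^{2\gamma}}\chi_0+\cD\big(\E_\xi[\chi(\eta,\cdot)\odot_\xi\chi(\zeta,\cdot)]\big).
\end{equation}
The bound \eqref{class} says that $\chi$ is bounded.

\begin{defin}
A measurable field $\chi_0:\R^d\to\C^d$ is \emph{real} if $\xi\cdot\chi_0(\xi)=0$ and $\chi_0(-\xi)=\overline{\chi_0(\xi)}$. Equivalently, $u_0$ is divergence-free and $\R^d$-valued. A \emph{real bounded solution} is a bounded measurable function $\chi$ that is real at each time and satisfies \eqref{mean} for a.e.\ $\xi$ and all $t$ in its time interval.
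\end{defin}

By \cite[Sec.~4]{DPTW}, equation \eqref{mean} has a global solution if $\|\chi_0\|_\infty\le2$. If $\|\chi_0\|_\infty<2$, it is the only solution with $\|\chi\|_\infty<2$. We first show that for $\gamma<(d+2)/6$ no bound on the competing solution is needed. This is a weak--strong uniqueness argument based on Hardy's inequality, as in \cite{KP}.

\begin{prop}\label{unique}
Let $\gamma<(d+2)/6$. There is $\kappa=\kappa(d,\gamma)>0$ such that every real $\chi_0$ with $\|\chi_0\|_\infty\le\kappa$ has exactly one real bounded solution on each interval $[0,T]$.
\end{prop}

\begin{proof}
For $\kappa\le1/8$, the contraction principle gives a real solution bounded by $2\kappa$. Let $v$ be its velocity, let $u$ be the velocity of any real bounded solution, and put $\theta=u-v$. Then
\[
|\hat\theta(\xi,t)|\le C|\xi|\int_0^t\big(|\hat\theta(\cdot,t')|*|\cdot|^{-a}\big)(\xi)\,dt'.
\]
If $|\hat\theta|\le C|\xi|^{-b}$ with $s<b\le a$, this gives $|\hat\theta|\le C|\xi|^{2\gamma-b}$. Since also $|\hat\theta|\le C|\xi|^{-a}$, the exponent $b$ may be replaced by any number in $[b-2\gamma,a]$. We have $s<2\gamma\le a$, so finitely many steps lead from $b=a$ to $b=2\gamma$, and one more leads to $b=0$. Hence $|\hat\theta|\le C(1+|\xi|)^{-a}$ on $[0,T]$.

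The hypothesis on $\gamma$ is equivalent both to $2a-2\gamma>d$ and to $3a>2d+1$. Therefore $\theta\in L^\infty_tH^\gamma$, and
\[
\iint|\xi-\eta|^{-a}\,|\eta|\,|\hat\theta(\eta)|\,|\hat\theta(\xi)|\,d\xi\,d\eta\le C\int(1+|\eta|)^{1+d-3a}\,d\eta<\infty .
\]
We may thus multiply the equation for $\hat\theta$ by $\overline{\hat\theta}$ and integrate. The contribution of $u\cdot\nabla\theta$ converges absolutely. Its real part vanishes on exchanging $\xi$ and $\eta$, because $u$ is real and divergence-free. The contribution of $\theta\cdot\nabla v$ is at most
\[
C\kappa\iint|\xi-\eta|^{2\gamma-d}|\hat\theta(\eta)||\hat\theta(\xi)|\,d\xi\,d\eta
=C'\kappa\int|x|^{-2\gamma}\big|\mathcal F^{-1}|\hat\theta|\big|^2dx\le C''\kappa\|\theta\|_{\dot H^\gamma}^2,
\]
by Hardy's inequality, which holds because $0<2\gamma<d$. If $C''\kappa\le1$, then $\|\theta(t)\|_{L^2}$ is nonincreasing, and so $\theta=0$.
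\end{proof}

\section{The $(d,\gamma)$-DSY Cascade in High Dimensions}\label{S3}

In the $(d,\gamma)$-DSY cascade, a wave vector $\xi$ waits for an exponential time of rate $|\xi|^{2\gamma}$ and then splits into $\eta$ and $\zeta$ according to $H$. The ratios $|\eta|/|\xi|$ and $|\zeta|/|\xi|$ have the same distribution, which does not depend on $\xi$. Let $R$ have this distribution.

\subsection{Distribution of the offspring}

\begin{lem}\label{gauss}
Let $p\sim\mathrm{Beta}(\frac s2,\frac s2)$, let $G$ be chi-squared with $\eps$ degrees of freedom, and let $Z$ be a standard normal vector in $\R^d$, all independent. Put $\tau=\sqrt{p(1-p)/G}$. Then $(\eta,\zeta)$ is distributed as
\begin{equation}\label{rep}
\big(p\,\xi+\tau|\xi|Z,\ \ (1-p)\xi-\tau|\xi|Z\big).
\end{equation}
\end{lem}

\begin{proof}
Write $|\eta|^{-a}|\zeta|^{-a}=c\iint(t_1t_2)^{a/2-1}e^{-(t_1|\eta|^2+t_2|\zeta|^2)/2}\,dt_1dt_2$. With $t=t_1+t_2$ and $p=t_2/t$,
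\[
t_1|\eta|^2+t_2|\zeta|^2=t|\eta-p\xi|^2+G,\qquad G=tp(1-p)|\xi|^2 .
\]
Given $(t,p)$, the vector $\eta$ is therefore normal with mean $p\xi$ and covariance $t^{-1}I=\tau^2|\xi|^2I$. Integrating out $\eta$ leaves a density proportional to $G^{\eps/2-1}e^{-G/2}(p(1-p))^{s/2-1}$ for $(G,p)$.
\end{proof}

When $\eps$ and $s$ are large, \eqref{rep} shows that $R$ is close to
\begin{equation}\label{lambda}
\lambda=\Big(\frac{d+\eps}{4\eps}\Big)^{1/2}.
\end{equation}
This number exceeds $1$ exactly when $\gamma>(d+3)/6$.

\subsection{Location of the explosion transition}

We use two criteria from \cite[Sec.~3.2]{DPTW}. The cascade is non-explosive if $\E R^b<\frac12$ for some $b>0$. It is a.s.\ hyperexplosive if $\E R^{-b}<\frac12$ for some $b\in(0,2\gamma]$.

\begin{prop}\label{window}
\begin{enumerate}
\item[(a)] If $n\ge1$ is an integer and $\gamma\ge d/6+4n$, then $\E R^{-2n}\le e^{-8n^2/d}$. In particular, the cascade is a.s.\ hyperexplosive for $\gamma\ge d/6+8\sqrt d$.
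\item[(b)] The cascade is non-explosive for $\gamma\le d/6-8\sqrt d$.
\end{enumerate}
\end{prop}

\begin{proof}
The composition formula for Riesz kernels gives, for $-s<b<\eps$,
\begin{equation}\label{moments}
\E R^b=\frac{\Gamma(\frac{s+b}2)\,\Gamma(s)}{\Gamma(\frac s2)\,\Gamma(s+\frac b2)}\cdot\frac{\Gamma(\frac{\eps-b}2)\,\Gamma(\frac a2)}{\Gamma(\frac\eps2)\,\Gamma(\frac{a-b}2)} .
\end{equation}
Hence the numbers $m_j=\E R^{2j}$ satisfy
\[
\frac{m_{j+1}}{m_j}=\frac12\Big(1+\frac j{s+j}\Big)\Big(1+\frac s{\eps-2j-2}\Big).
\]

(a) For $-n\le j\le-1$ we have $s+j\ge d/3$ and $0<\eps-2j-2\le d/3-14n$. In particular $n/d\le1/42$. The ratio is at least $(1-3n/d)(1+21n/d)\ge1+16n/d\ge e^{8n/d}$, which gives the bound. For the second assertion take $n=\lceil\sqrt d\,\rceil$.

(b) The range is empty unless $d>48^2$. If $s\le d/10$, then
\[
m_2\le\frac12\Big(1-\frac s{2(s+1)}\Big)\Big(1+\frac{3s}d\Big)<\frac12,
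\]
because $6(s+1)\le d$. Suppose $s>d/10$, and let $n=\lfloor\sqrt d\rfloor$. For $0\le j<n$ we have $\eps-2j-2\ge d/3$ and $s\le d/3-16\sqrt d$. The ratio is then at most $(1+10/\sqrt d)(1-24/\sqrt d)\le1-14/\sqrt d$, and $m_n<\frac12$.
\end{proof}

\section{Axisymmetric Mean Flows and Their Limit as $d\to\infty$}\label{S4}

We now consider a sequence of parameters $(d,\gamma)$ along which
\begin{equation}\label{adm}
\frac{\gamma-d/6}{\sqrt d}\to\infty,\qquad\eps\to\infty,\qquad\frac\eps d\ \text{converges}.
\end{equation}
We call such a sequence \emph{admissible}. We suppress its index, write $d\to\infty$ for the limit along it, and discard finitely many terms when convenient. Thus $\eps\le d/3\le s$. Constants $C$ may depend on $\lim\eps/d$ but not on the term of the sequence. Put
\[
\beta=\frac{2\gamma}{\sqrt\eps},\qquad\Lambda=\sqrt\eps\,\ln\lambda,\qquad\rho=\lim\frac1{2\lambda}\in\big[0,\tfrac12\big],\qquad\sigma=\sqrt{1-\rho^2}.
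\]
Then $\beta\to\infty$ and $\Lambda\to\infty$. Indeed, $\lambda^2=1+(d-3\eps)/(4\eps)$ and $d-3\eps=12(\gamma-d/6)-6$. So $\Lambda\ge c\sqrt\eps$ when $\eps\le d/4$, and $\Lambda\ge c(d-3\eps)/\sqrt d$ otherwise.

\subsection{Reduction to a scalar equation}

Fix a unit vector $e$. A field $\chi$ is \emph{axisymmetric} if $\chi(O\xi)=O\chi(\xi)$ for all orthogonal maps $O$ that fix $e$. For $\xi$ off the axis, let
\[
r=\sqrt\eps\,\ln|\xi|,\qquad y=\sqrt d\;e\cdot e_\xi,\qquad\bn(\xi)=\pi_\xi e/|\pi_\xi e| .
\]
Thus $|\xi|^{2\gamma}=e^{\beta r}$ and $|y|<\sqrt d$. We write $\xi_1=e\cdot\xi=e^{r/\sqrt\eps}\,y/\sqrt d$. The axisymmetric fields orthogonal to $\xi$ are exactly those of the form
\begin{equation}\label{ansatz}
\chi(\xi)=\sqrt d\,\phi(r,y)\,\bn(\xi).
\end{equation}
Such a field is real if and only if $\cJ\phi=\phi$, where $\cJ\phi(r,y)=\overline{\phi(r,-y)}$.

Equation \eqref{mean} preserves axisymmetry. Substituting \eqref{ansatz} and taking the component along $\bn(\xi)$, we obtain
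\begin{equation}\label{scalar}
\phi=e^{-t|\xi|^{2\gamma}}\phi_0+\cD\,\cB(\phi,\phi),
\end{equation}
where
\[
\cB(\phi_1,\phi_2)(r,y)=-i\,\E_\xi\big[m\;\phi_1(r+\Lambda+\Delta_1,y_1)\,\phi_2(r+\Lambda+\Delta_2,y_2)\big].
\]
Here $(r+\Lambda+\Delta_1,y_1)$ and $(r+\Lambda+\Delta_2,y_2)$ are the coordinates of $\eta$ and $\zeta$, and
\[
m=\frac{\sqrt d}2\Big[(e_\xi\cdot\bn(\zeta))\,(\bn(\xi)\cdot\bn(\eta))+(e_\xi\cdot\bn(\eta))\,(\bn(\xi)\cdot\bn(\zeta))\Big].
\]
The joint distribution of $(m,\Delta_1,\Delta_2,y_1,y_2)$ depends on $\xi$ only through $y$. The bilinear map $\cB$ is symmetric, and it commutes with $\cJ$ and with shifts in $r$. Since $\eta_1+\zeta_1=\xi_1$, it also commutes with translations along the axis:
\begin{equation}\label{phase}
\cB(e^{-iz\xi_1}\phi_1,e^{-iz\xi_1}\phi_2)=e^{-iz\xi_1}\cB(\phi_1,\phi_2).
\end{equation}

\begin{lem}\label{bound}
There are absolute constants $c_1\in(0,\frac1{100}]$ and $C$ such that, with $w(y)=e^{c_1y^2}$,
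\[
\big(\E_\xi\big[(1+|m|)^2\,w(y_1)^2\,w(y_2)^2\big]\big)^{1/2}\le C(1+|y|)\,w(y)^{4/5}.
\]
\end{lem}

\begin{proof}
Write $\bn(\zeta)=\sqrt{1-y_2^2/d}\;e-(y_2/\sqrt d)\,\omega$, where $\omega\perp e$ is a unit vector. This shows that $\sqrt d\,|e_\xi\cdot\bn(\zeta)|\le|y|+|y_2|$, and hence $|m|\le|y|+\frac12(|y_1|+|y_2|)$.

Use \eqref{rep}. Let $\vartheta_1,\vartheta_2$ be the angles that $\eta,\zeta$ make with $\xi$, and let $\nu=Z\cdot\bn(\xi)/|\pi_\xi Z|$. Then
\[
|y_j|\le|y||\cos\vartheta_j|+\sqrt d\,|\nu|,\qquad
|\cot\vartheta_1|\le\frac{\sqrt{Gp/(1-p)}+|Z\cdot e_\xi|}{|\pi_\xi Z|},
\]
and the same bound holds for $\vartheta_2$ with $p$ replaced by $1-p$. Since $\nu$ is a coordinate of a uniform point of $S^{d-2}$, we have $\E e^{d\nu^2/4}\le2$.

Recall that $\eps\le d/3\le s$. By Chernoff's bound, outside an event of probability at most $Ce^{-c_0d}$,
\[
G\le0.34\,d,\qquad\max\Big\{\frac p{1-p},\frac{1-p}p\Big\}\le1.01,\qquad|Z\cdot e_\xi|\le0.01\sqrt d,\qquad|\pi_\xi Z|^2\ge0.99\,d .
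\]
These inequalities give $\cos^2\vartheta_j\le0.3$, and so $y_1^2+y_2^2\le\frac45y^2+8d\nu^2$. As $16c_1<\frac14$, the part of the expectation where they hold satisfies the stated bound. The exceptional event contributes at most $Cd\,e^{4c_1d-c_0d}$, which is bounded if $c_1\le c_0/5$.
\end{proof}

Let $\cX$ be the space of Borel functions $\phi:\R^2\to\C$ with $\|\phi\|=\sup|\phi(r,y)|/w(y)<\infty$. Functions defined only for $|y|<\sqrt d$ are extended by zero. By Lemma~\ref{bound},
\begin{equation}\label{Bbound}
|\cB(\phi_1,\phi_2)|\le C(1+|y|)\,w(y)^{4/5}\|\phi_1\|\|\phi_2\|,\qquad\|\cB(\phi_1,\phi_2)\|\le C_0\|\phi_1\|\|\phi_2\|,
\end{equation}
where $C_0$ is an absolute constant.

\subsection{The limit of the branching operator}

\begin{lem}\label{limit}
There are independent centered normal variables $A,B,N$, with $\operatorname{Var}A=\sigma^2/2$, $\operatorname{Var}N=1$ and $B$ possibly zero, for which the following holds. Define
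\[
Q(\phi_1,\phi_2)(r,y)=-i\sigma^2y\;\E\big[\phi_1(r+A+B,\rho y+\sigma N)\,\phi_2(r+A-B,\rho y-\sigma N)\big].
\]
For every $Y>0$:
\begin{enumerate}
\item[(a)] the variables $\Delta_1,\Delta_2$ are tight, uniformly in $d$ and in $|y|\le Y$;
\item[(b)] if $\phi$ is bounded and Lipschitz, then $\cB(\phi,\psi)(r-\Lambda,y)-Q(\phi,\psi)(r,y)\to0$, uniformly in $r\in\R$, $|y|\le Y$ and $\|\psi\|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $|\xi|=1$ in \eqref{rep}, and define $U=(U_1,\dots,U_5)$ by
\[
U_1=\frac{G-\eps}{\sqrt{2\eps}},\quad U_2=Z\cdot\bn(\xi),\quad U_3=\sqrt s\,(2p-1),\quad U_4=Z\cdot e_\xi,\quad U_5=\frac{|Z|^2-U_2^2-U_4^2-d}{\sqrt{2d}} .
\]
These variables are independent. By Stirling's formula, their densities converge locally uniformly to the standard normal density. Every expansion below holds in $C^1$ on bounded sets of $U$, uniformly in $|y|\le Y$.

We have $|\eta|^2=p^2+2p\tau U_4+\tau^2|Z|^2$ and $\lambda^{-2}=4\eps/(d+\eps)$. Therefore
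\[
\frac{|\eta|^2}{\lambda^2}=1+\frac2{\sqrt\eps}\big(A+B+o(1)\big),\qquad\frac{|\zeta|^2}{\lambda^2}=1+\frac2{\sqrt\eps}\big(A-B+o(1)\big),
\]
where
\[
A=\frac{\sigma^2}{\sqrt2}\Big(\frac\rho\sigma\,U_5-U_1\Big),\qquad B=\rho^2\Big(U_3\lim\sqrt{\eps/s}+U_4\Big).
\]
Hence $\Delta_1\to A+B$ and $\Delta_2\to A-B$. Next,
\[
y_1=\frac{y(p+\tau U_4)+\sqrt{d-y^2}\,\tau U_2}{|\eta|}\to\rho y+\sigma U_2,\qquad\text{and likewise}\qquad y_2\to\rho y-\sigma U_2 .
\]
The vectors $\bn(\xi),\bn(\eta),\bn(\zeta)$ are all $e+o(1)$, and
\[
\sqrt d\;e_\xi\cdot\bn(\zeta)=\frac{y-y_2\,e_\xi\cdot e_\zeta}{\sqrt{1-y_2^2/d}}=y-\rho y_2+o(1).
\]
The same holds for $\eta$, so $m\to y-\rho^2y=\sigma^2y$. Taking $U$ standard normal defines $A$, $B$ and $N=U_2$. Part (a) follows.

For (b), Lemma~\ref{bound} and the Cauchy--Schwarz inequality let us restrict both expectations to a large ball $|U|\le M$, with an error that is uniformly small. On this ball, the map $U\mapsto(\Delta_2,y_2,U_3,U_4,U_5)$ converges in $C^1$ to an invertible affine map. Use its components as variables of integration. The function $\psi$ is then evaluated at the same point $(r+\Delta_2,y_2)$ in both integrals, and it is bounded there. The product of the remaining factors (namely $m$, $\phi$, the density, the Jacobian and the indicator of the domain) converges in $L^1$, uniformly in $r$ and $|y|\le Y$. This proves (b).
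\end{proof}

\subsection{A self-reproducing profile}

For $g=(x,k)\in\R^2$, let $T_g\phi(r,y)=e^{-iky}\phi(r-x,y)$. This is the limiting form of a dilation combined with a translation along the axis. Let $\cX_0\subset\cX$ consist of the continuous functions $\phi$ with $\phi(r,0)=0$ and $\phi/w\to0$ at infinity. The maps $T_g$ form a strongly continuous group of isometries of $\cX_0$. Both $T_g$ and $Q$ commute with $\cJ$.

\begin{prop}\label{profile}
There are a bounded Lipschitz function $\phi_*=\cJ\phi_*\in\cX_0$ and a probability measure $\mu$ on $\R^2$ with positive density such that $Q_*=Q(\phi_*,\phi_*)$ satisfies
\begin{equation}\label{fixed}
\int T_gQ_*\,d\mu(g)=\phi_* .
\end{equation}
Moreover, $|\phi_*|\le Ce^{-r^2/4}$, $\phi_*\ne0$ for $y\ne0$, and the functions $T_gQ_*$ span a dense subspace of $\cX_0$.
\end{prop}

\begin{proof}
For a measure $f$ on $\R$, write $\tilde f(y)=\int e^{-iky}f(dk)$. Let $\ell$ be large, and put
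\[
\mu_0(k)=\begin{cases}2e^{-k/\ell},&k>0,\\ e^{k/\ell},&k<0,\end{cases}\qquad\quad
\Phi(y)=-iy\,\tilde\mu_0(y)=-\frac{i\ell y\,(3-i\ell y)}{1+\ell^2y^2}.
\]
Then $\Phi=-\tilde f$, where $f=\mu_0'=\delta_0-f_1$ and $|f_1(k)|\le2\ell^{-1}e^{-|k|/\ell}$. Consequently
\[
\Psi(y):=\E\big[\Phi(\rho y+\sigma N)\Phi(\rho y-\sigma N)\big]=\iint e^{-i\rho(k_1+k_2)y}\,e^{-\sigma^2(k_1-k_2)^2/2}f(dk_1)f(dk_2).
\]
So $\Psi=1+\tilde\nu$ for a real measure $\nu$. Since $\rho\le\frac12$ and $\sigma^2\ge\frac34$,
\[
\int e^{|k|/\ell}\,d|\nu|\le\frac4\ell\int e^{-\sigma^2k^2/2}dk+\frac4{\ell^2}\iint e^{-(|k_1|+|k_2|)/(2\ell)}e^{-\sigma^2(k_1-k_2)^2/2}dk_1dk_2\le\frac C\ell .
\]
The left side is a Banach algebra norm for convolution. For large $\ell$, it follows that $1/\Psi=1+\tilde\nu_1$, where $\nu_1$ is real and has norm at most $\frac14$. Then $|\mu_0*\nu_1|\le\frac12e^{-|k|/\ell}\le\frac12\mu_0$. Thus $\mu_1=\mu_0+\mu_0*\nu_1$ is positive and integrable, and
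\begin{equation}\label{angular}
\tilde\mu_1(y)\cdot(-iy\,\Psi(y))=\Phi(y).
\end{equation}

Let $\phi=e^{-r^2/4}\Phi(y)$. A Gaussian integration gives
\begin{equation}\label{Qstar}
Q(\phi,\phi)=-ic\,y\,\Psi(y)\,e^{-r^2/(2+\sigma^2)},\qquad c>0 .
\end{equation}
The convolution of $e^{-r^2/(2+\sigma^2)}$ with the normal density of variance $1-\sigma^2/2$ is a multiple of $e^{-r^2/4}$. Together with \eqref{angular}, this shows that $\int T_gQ(\phi,\phi)\,d\mu'=\phi$ for a finite measure $\mu'$ with positive density. If $M$ is the mass of $\mu'$, then $\phi_*=M\phi$ and $\mu=\mu'/M$ satisfy \eqref{fixed}.

It remains to prove density. A bounded functional on $\cX_0$ has the form $\phi\mapsto\int\phi w^{-1}d\omega$, where $\omega$ is a finite measure on $\{y\ne0\}$. Suppose it vanishes on every $T_gQ_*$. By \eqref{Qstar} and a Fourier transform in $x$, the finite measure $y\Psi w^{-1}\omega$ has zero Fourier transform on $\R^2$. Since $\Psi$ has no zeros, $\omega=0$.
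\end{proof}

Let $\cL\psi=2Q(\phi_*,\psi)$. This operator describes how an error in an offspring affects its parent, and it is not small. The next lemma shows that most of its effect can be cancelled by changing the weights in a discrete version of \eqref{fixed}.

\begin{lem}\label{control}
The operator $\cL:\cX\to\cX_0$ is compact. There is a constant $C_1$ with the following property. For every $\delta>0$ there are points $g_1,\dots,g_J\in\R^2$ and linear functionals $f_1,\dots,f_J$ on $\cX^J$ such that
\begin{equation}\label{ca}
\Big\|\frac1J\sum_jT_{g_j}Q_*-\phi_*\Big\|\le\frac\delta{100},
\end{equation}
and, for every $\vec\psi=(\psi_1,\dots,\psi_J)$,
\begin{equation}\label{cb}
|f_j(\vec\psi)|\le C_1\max_i\|\psi_i\|,\qquad\Big\|\frac1J\sum_jT_{g_j}\big(\cL\psi_j-f_j(\vec\psi)\,Q_*\big)\Big\|\le\frac1{20}\max_i\|\psi_i\| .
\end{equation}
The numbers $f_j(\vec\psi)$ are real when every $\psi_i$ is fixed by $\cJ$.
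\end{lem}

\begin{proof}
Let $\varphi_A$ and $\varphi_{\sigma N}$ be the densities of $A$ and $\sigma N$. Then $\cL\psi(r,y)$ is $-2i\sigma^2y$ times the integral of $\psi(r',y')$ against the kernel
\[
\E\big[\phi_*(r'+2B,\,2\rho y-y')\,\varphi_A(r'-r+B)\big]\,\varphi_{\sigma N}(\rho y-y').
\]
This kernel is a continuous function of $(r,y)$ with values in $L^1(w(y')\,dr'dy')$. Also, since $\rho\le\frac12$,
\[
|\cL\psi(r,y)|\le C\|\psi\|\,|y|\,w(y)^{1/2}\,e^{-r^2/C}.
\]
Compactness follows from the Arzel\`a--Ascoli theorem.

By Proposition~\ref{profile}, the functions $\int b(g)\,T_gQ_*\,d\mu(g)$ with $b\in C_c(\R^2)$ are dense in $\cX_0$. The space $\cX_0$ is isometric to $C_0(\{y\neq0\})$. Using partitions of unity, we find uniformly bounded finite rank operators that take values in this dense subspace and converge strongly to the identity. Since $T_g\cL$ is compact, dominated convergence shows that one of these operators,
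\[
\Pi\phi=\sum_{i=1}^{i_0}\lambda_i(\phi)\int b_i(g)\,T_gQ_*\,d\mu(g),
\]
satisfies $\int\|(I-\Pi)T_g\cL\|\,d\mu(g)\le\frac1{100}$. Put $C_1=1+\|\cL\|\sum_i\|\lambda_i\|\|b_i\|_\infty$. This constant does not depend on $\delta$.

Sample $g_1,g_2,\dots$ independently from $\mu$. By the law of large numbers in $\cX_0$, we can fix $J$ and a realization for which \eqref{ca} holds and
\[
\frac1J\sum_j\|(I-\Pi)T_{g_j}\cL\|\le\frac1{50},\qquad
\|\cL\|\sum_i\|\lambda_i\|\,\Big\|\int b_i(g)T_gQ_*\,d\mu-\frac1J\sum_jb_i(g_j)T_{g_j}Q_*\Big\|\le\frac1{50}.
\]
Given $\vec\psi$, let $\phi=\frac1J\sum_jT_{g_j}\cL\psi_j$ and $f_j(\vec\psi)=\sum_i\lambda_i(\phi)b_i(g_j)$. The first inequality bounds $\phi-\Pi\phi$, and the second bounds $\Pi\phi-\frac1J\sum_jf_jT_{g_j}Q_*$. This gives \eqref{cb}. Finally, replace $f_j(\vec\psi)$ by $\frac12\big(f_j(\vec\psi)+\overline{f_j(\cJ\vec\psi)}\big)$. This preserves \eqref{cb}, because $\cJ$ commutes with $T_g$ and $\cL$ and fixes $Q_*$, and it gives the last assertion.
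\end{proof}

\section{Non-Uniqueness in the Hyperexplosive Regime}\label{S5}

\begin{thm}\label{main}
There is an absolute constant $K$ such that the following holds whenever
\begin{equation}\label{range}
\frac d6+K\sqrt d\le\gamma\le\frac d4-K .
\end{equation}
Let $\chi_0$ be real and axisymmetric, with $\|\chi_0\|_\infty\le2$. Then \eqref{mean} has a family $\{\chi^{t_0}\}_{t_0\ge0}$ of pairwise distinct, global, real bounded solutions with initial datum $\chi_0$.

If $\chi_0=0$, the corresponding velocity fields are nonzero and belong to $C([0,\infty);H^q(\R^d))$ for every $q<(d+2-4\gamma)/2$.
\end{thm}

\begin{remark}
The solution $\chi^{t_0}$ becomes singular immediately after time $t_0$. Its supremum is at least a multiple of $\sqrt d$, so there is no conflict with uniqueness in the ball $\|\chi\|_\infty<2$. For $\chi_0=0$ the minimal solution process of \cite{DPTW} vanishes, and $\chi^{t_0}$ plays the role that $\mathbb P_\xi(L\le t-t_0)$ plays for the Montgomery--Smith equation.
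\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
If no such $K$ exists, the conclusion fails at every term of some admissible sequence. It is therefore enough to prove it for all sufficiently late terms of an admissible sequence. Write $\chi_0$ in the form \eqref{ansatz}, so that $|\phi_0|\le2/\sqrt d$. All estimates below are uniform in $\phi_0$ and $t_0$.

Let $c_*>0$ be the minimum of $|\phi_*|/w$ on $[-1,1]\times[1,2]$. Fix $\delta>0$ with
\begin{equation}\label{delta}
\delta\le\frac{c_*}4,\qquad C_0\delta\le\frac1{10},\qquad C_1\delta\le\frac1{10},\qquad2C_1\|\cL\|\delta\le\frac1{50}.
\end{equation}
Take $g_j=(x_j,k_j)$ and $f_j$ from Lemma~\ref{control}, and let $x_*=\max|x_j|$. None of these objects depends on $d$.

\medskip\noindent\emph{Step 1: The tree of bursts.}
Each vertex $v$ carries a logarithmic frequency $r_v$, a position $z_v$ on the axis, and a half-open time interval $I_v$. The root has $r_v=0$, $z_v=0$ and $I_v=[t_0,t_0+e^{\beta\Lambda/2})$.

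Given a vertex $p$, put $\tau_p=e^{-\beta(r_p+\Lambda/2)}$. Divide $I_p$ into $\lceil|I_p|/(J\tau_p)\rceil$ equal intervals, called \emph{cycles}, and divide each cycle into $J$ equal intervals. These are the intervals of the offspring of $p$. The $j$-th offspring $v$ in a cycle has
\[
r_v=r_p+\Lambda+x_j,\qquad z_v=z_p+k_j\sqrt d\;e^{-r_p/\sqrt\eps}.
\]
For large $d$, induction gives
\begin{equation}\label{length}
\tfrac12\tau_p\le|I_v|\le\tau_p .
\end{equation}
Indeed, \eqref{length} implies $|I_v|/\tau_v\ge\frac12e^{\beta(\Lambda-x_*)}\ge J$, which in turn gives \eqref{length} for the offspring of $v$. The root also satisfies \eqref{length} if we give it a fictitious parent with $r_p=-\Lambda$. Thus a burst lives much longer than its own viscous time $e^{-\beta r_v}$, and much less than that of its parent.

If $I_v$ and $I_{v'}$ intersect and $v\ne v'$, then one vertex descends from the other. Hence
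\begin{equation}\label{sep}
|r_v-r_{v'}|\ge\Lambda-x_* .
\end{equation}
The profile of the burst at $v$ is $\phi_v(r,y)=e^{-iz_v\xi_1}\phi_*(r-r_v,y)$.

\medskip\noindent\emph{Step 2: The amplitudes and the fixed point map.}
For Borel functions $\psi(r,y,t)$, let $\|\psi\|=\sup_t\|\psi(\cdot,t)\|$. Suppose $\|\psi\|\le\delta$; we do not yet assume $\cJ\psi=\psi$. In the frame of the vertex $v$, this function becomes
\[
\psi_v(r,y,t)=(e^{iz_v\xi_1}\psi)(r_v+r,y,t).
\]
Let $\psi_v^{\rm av}\in\cX$ be the average of $\psi_v$ over $t\in I_v$.

Give the root the amplitude $1$. For each cycle $v_1,\dots,v_J$ of a vertex $p$, define
\begin{equation}\label{amp}
\alpha_{v_j}=\big(\alpha_p-f_j(\psi_{v_1}^{\rm av},\dots,\psi_{v_J}^{\rm av})\big)^{1/2},
\end{equation}
using the principal branch. If $|\alpha_p-1|\le2C_1\delta$, then $|\alpha_{v_j}^2-1|\le3C_1\delta$ and $|\alpha_{v_j}+1|\ge\frac32$. By induction, $|\alpha_v-1|\le2C_1\delta\le\frac15$ for every $v$. Put
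\[
P=\sum_v\alpha_v\,\1_{I_v}(t)\,\phi_v .
\]
By \eqref{sep} and the Gaussian decay of $\phi_*$, we have $|P|\le C$. The function $\phi=\cD P+\psi$ solves \eqref{scalar} if and only if $\psi=F(\psi)$, where
\[
F(\psi)=e^{-t|\xi|^{2\gamma}}\phi_0+\cD\big(\cB(\cD P+\psi,\cD P+\psi)-P\big).
\]
Here $P$ depends on $\psi$ through \eqref{amp}.

\medskip\noindent\emph{Step 3: For large $d$, $\|\psi\|\le\delta$ implies $\|F(\psi)\|\le\delta/4$.}
By \eqref{Bbound}, $|F(\psi)|\le C(1+|y|)w(y)^{4/5}$. So there is $Y$, independent of $d$, such that the required bound holds for $|y|\ge Y$. Fix $(r,y)$ with $|y|\le Y$, and let $M$ be large. In this step, $o(1)$ denotes a quantity that tends to zero, uniformly in $r,y,t,\psi$, when first $d\to\infty$ and then $M\to\infty$.

Let $\cP$ be the set of vertices $p$ with $|r_p-r|\le2M$. Let $\cV$ be the set of their offspring, together with the root if $|r+\Lambda|\le2M$. By \eqref{sep}, the intervals of the vertices in $\cP$ are disjoint for large $d$, and so are those of the vertices in $\cV$. By \eqref{length},
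\begin{equation}\label{Vlength}
\tfrac12e^{-\beta(r+\Lambda/2+2M)}\le|I_v|\le e^{-\beta(r+\Lambda/2-2M)}=o(1)\,e^{-\beta r}\qquad(v\in\cV).
\end{equation}
Let $P'=\sum_{v\in\cV}\alpha_v\1_{I_v}\phi_v$. We first replace $\cD P$ by $P'$ inside $\cB$.

Consider an input frequency $r'$ with $|r'-r-\Lambda|\le M$. Every $v\notin\cV$ has $|r_v-r'|\ge M-x_*$. Hence $P-P'=o(1)$ at $r'$, at all times. Let $\tau'=e^{-\beta(r+3\Lambda/4)}$, and let $E$ be the set of times that follow an endpoint of some $I_v$, $v\in\cV$, by at most $\tau'$. Extend $P'$ by zero to negative times. If $t\notin E$, then $P'$ is constant on $[t-\tau',t]$. At such $r'$ and $t$ we therefore have
\[
|\cD P'-P'|\le C\exp(-\tau'e^{\beta r'})\le C\exp\big(-e^{\beta(\Lambda/4-M)}\big)=o(1).
\]
By Lemma~\ref{bound}, Lemma~\ref{limit}(a) and the Cauchy--Schwarz inequality, the event $\max|\Delta_j|>M$ contributes $o(1)$ to $\cB$. Thus, at $(r,y)$ and for $t\notin E$,
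\begin{equation}\label{expand}
\cB(\cD P+\psi,\cD P+\psi)=\cB(\psi,\psi)+\sum_{v\in\cV}\1_{I_v}\big(\alpha_v^2\,\cB(\phi_v,\phi_v)+2\alpha_v\,\cB(\phi_v,\psi)\big)+o(1).
\end{equation}

All terms in \eqref{expand} are bounded at all times. By the lower bound in \eqref{Vlength}, the set $E$ occupies a fraction $o(1)$ of any interval of length $e^{-\beta r}$. So the times in $E$ contribute $o(1)$ once $\cD$ is applied at frequency $r$. By the upper bound in \eqref{Vlength}, the same is true of the term coming from the root, if it is present.

Let $v$ be the $j$-th offspring in a cycle of $p\in\cP$. Then
\[
e^{-iz_v\xi_1}=e^{-iz_p\xi_1}\exp\big(-ik_jy\,e^{(r-r_p)/\sqrt\eps}\big)=e^{-iz_p\xi_1}e^{-ik_jy}+o(1).
\]
By \eqref{phase} and Lemma~\ref{limit}(b), the term of $v$ in \eqref{expand} equals
\[
\1_{I_v}(t)\,e^{-iz_p\xi_1}\,T_{g_j}\big(\alpha_v^2Q_*+\alpha_v\cL\psi_v(\cdot,t)\big)(r-r_p,y)+o(1).
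\]
Also, $P=\sum_{p\in\cP}\alpha_p\1_{I_p}\phi_p+o(1)$ at $(r,y)$. We conclude that
\[
F(\psi)=\cD\cB(\psi,\psi)+\cD S+o(1)\qquad\text{at }(r,y),
\]
where $S$ vanishes outside the cycles of the vertices $p\in\cP$. On the $j$-th interval $I_v$ of such a cycle,
\[
S(t)=e^{-iz_p\xi_1}\Big(T_{g_j}\big(\alpha_v^2Q_*+\alpha_v\cL\psi_v(\cdot,t)\big)-\alpha_p\phi_*\Big)(r-r_p,y).
\]

By \eqref{amp}, the average of $S$ over a cycle $v_1,\dots,v_J$ is $e^{-iz_p\xi_1}$ times the value at $(r-r_p,y)$ of
\[
\alpha_p\Big(\frac1J\sum_jT_{g_j}Q_*-\phi_*\Big)+\frac1J\sum_jT_{g_j}\big(\cL\psi_{v_j}^{\rm av}-f_jQ_*\big)+\frac1J\sum_j(\alpha_{v_j}-1)\,T_{g_j}\cL\psi_{v_j}^{\rm av}.
\]
By \eqref{ca}, \eqref{cb} and \eqref{delta}, the norm of this function is at most $\frac\delta{50}+\frac\delta{20}+\frac\delta{50}<\frac\delta{10}$.

The function $S$ is bounded, and each cycle has length $o(1)e^{-\beta r}$. The kernel of $\cD$ therefore varies by a factor $1+o(1)$ on each cycle, and the last, incomplete cycle contributes $o(1)$. Hence $|\cD S|\le\frac\delta{10}w(y)+o(1)$. Finally, $|\cD\cB(\psi,\psi)|\le C_0\delta^2w(y)\le\frac\delta{10}w(y)$. Altogether,
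\[
|F(\psi)|\le\tfrac\delta5\,w(y)+o(1).
\]
Choosing $M$ and then $d$ large proves the claim.

\medskip\noindent\emph{Step 4: The fixed point.}
We use the observation behind the Earle--Hamilton theorem \cite{EH}. Let $\|\psi\|\le\delta/2$ and $\|\psi'\|=1$. For $|z|<\delta/2$, the amplitudes associated with $\psi+z\psi'$ are holomorphic in $z$. So is the value of $F(\psi+z\psi')$ at each point, and by Step 3 it is bounded by $\delta w/4$. By Cauchy's estimate, its derivative at $z=0$ is at most $w/2$.

Thus $F$ is a contraction of the closed ball $\|\psi\|\le\delta/2$ into itself. If $\cJ\psi=\psi$, then the amplitudes are real and $\cJ F(\psi)=F(\psi)$. The fixed point therefore satisfies $\cJ\psi=\psi$, and $\phi=\cD P+\psi$ solves \eqref{scalar} for all $t\ge0$. The field $\chi^{t_0}=\sqrt d\,\phi\,\bn$ is a real solution of \eqref{mean}, and
\begin{equation}\label{size}
|\chi^{t_0}|\le C\sqrt d\;w(y).
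\end{equation}
It is bounded, since $|y|<\sqrt d$.

\medskip\noindent\emph{Step 5: The solutions are distinct.}
For $t\le t_0$ we have $\cD P=0$, and so
\begin{equation}\label{before}
|\phi|\le c_*w/8\qquad(t\le t_0).
\end{equation}
Now let $v$ be any vertex, let $|r-r_v|\le1$ and $1\le y\le2$, and let $t$ lie in the second half of $I_v$. By \eqref{sep}, $P-\alpha_v\phi_v$ tends to zero at such $r$, uniformly on $I_v$, as $d\to\infty$. By \eqref{length}, $e^{\beta r}|I_v|\to\infty$. Both limits are uniform in $v$, so $\cD P-\alpha_v\phi_v\to0$ uniformly on this set. For large $d$ it follows that
\begin{equation}\label{after}
|\phi|\ge c_*w/2\qquad\text{on this set.}
\end{equation}
The successive first offspring of the root have intervals that shrink to $t_0$, and their frequencies $r_v$ tend to infinity. So \eqref{after} holds on sets of positive measure, at arbitrarily high frequencies, arbitrarily soon after $t_0$. Comparing with \eqref{before} shows that $\chi^{t_0}\ne0$ and that different values of $t_0$ give different solutions.

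Finally, let $\chi_0=0$. Then \eqref{mean} gives
\[
|\hat u(\xi,t)|\le C_d\min\{1,t|\xi|^{2\gamma}\}\,|\xi|^{-a}.
\]
Since $2a=d+\eps$ and $\eps<4\gamma$, the right side is square integrable against $(1+|\xi|)^{2q}$ for every $q<\eps/2$. The function $\hat u(\xi,\cdot)$ is continuous, so dominated convergence gives $u\in C([0,\infty);H^q)$.
\end{proof}

Hyperexplosion enters the next result directly. The negative moment in Proposition~\ref{window}(a) makes the linearization about $\chi^{t_0}$ a contraction in a subcritical norm. No symmetry or smallness of the datum is then needed.

\begin{cor}\label{schwartz}
There is an absolute constant $K$ such that the following holds whenever
\[
\frac d6+K\sqrt{d\ln d}\le\gamma\le\frac d4-K .
\]
For every divergence-free Schwartz field $u_0:\R^d\to\R^d$ there is $T>0$ such that \eqref{mean} has a continuum of real bounded solutions on $[0,T]$ with the corresponding datum $\chi_0$.
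\end{cor}

\begin{proof}
As before, it suffices to treat the late terms of an admissible sequence. We may assume that $\gamma\ge d/6+4n$, where $n=\lceil\sqrt{d\ln d}\,\rceil$. By Proposition~\ref{window}(a), $\E R^{-2n}\le d^{-8}$. Since $4n<s$, formula \eqref{moments} gives $\E R^{-4n}<\infty$.

Let $\chi^{t_0}$ be the solution from rest given by Theorem~\ref{main}. We look for a solution $\chi^{t_0}+\theta$, where
\begin{equation}\label{theta}
\theta=e^{-t|\xi|^{2\gamma}}\chi_0+2\,\cD\,\E_\xi\big[\chi^{t_0}(\eta)\odot_\xi\theta(\zeta)\big]+\cD\,\E_\xi\big[\theta(\eta)\odot_\xi\theta(\zeta)\big].
\end{equation}
We use the norm
\[
\|\theta\|_*=\sup_{\xi,\ t\le T}\frac{|\xi|^n|\theta(\xi,t)|}{w(y)},
\]
in which the first term of \eqref{theta} is finite. By \eqref{size}, Lemma~\ref{bound} and the Cauchy--Schwarz inequality, the second term has norm at most
\[
C\sqrt d\,\big(\E R^{-2n}\big)^{1/2}\|\theta\|_*\le\tfrac12\|\theta\|_*
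\]
for large $d$. In the same way, the third term is bounded pointwise by
\[
C_d\min\{1,T|\xi|^{2\gamma}\}\,|\xi|^{-2n}\,w(y)\,\|\theta\|_*^2\le C_d\,T^{n/(2\gamma)}\,|\xi|^{-n}\,w(y)\,\|\theta\|_*^2 ,
\]
and the corresponding bilinear bound holds as well. For small $T$, independent of $t_0$, the contraction principle gives a real solution $\theta$ of \eqref{theta}.

This solution is bounded for $|\xi|\ge1$. It is also bounded for $|\xi|\le1$, because there $\cD$ contributes a factor $T|\xi|^{2\gamma}$ and $2n\le2\gamma$. So $\chi^{t_0}+\theta$ is a real bounded solution on $[0,T]$. Since $\theta\to0$ uniformly as $|\xi|\to\infty$, the estimates \eqref{before} and \eqref{after} show that these solutions are distinct for distinct $t_0\in[0,T)$.
\end{proof}

\end{document}
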